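\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frq}{\mathfrak{q}}

\begin{document}

\title{$\ZZ_p$-extensions, inertia groups and Stark's conjecture}
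\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an automorphism of $\overline{\QQ}$ acts non-trivially on a
$\ZZ_p$-extension of some number field that it fixes if and only if its
pro-$p$ part lies in no inertia group away from $p$. This determines the
rational span of the characters induced from layers of $\ZZ_p$-extensions.
As an application, Stark's conjecture for all Artin characters reduces, up
to roots of unity, to the layers of $\widehat{\ZZ}$-extensions. We also show
that the higher rank main conjecture of Burns, Kurihara and Sano, assumed
only for Galois groups isomorphic to $\ZZ_p$, implies the algebraicity of
Stark's ratio for almost all cyclotomic twists of each character of an
arbitrary Galois $p$-extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Burns, Kurihara and Sano \cite{bks} attach a `higher rank' main conjecture
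to each extension $K_\infty/k$ of a number field with Galois group
$\Delta\times\ZZ_p$, where $\Delta$ is finite abelian, and use it to study the
equivariant Tamagawa number conjecture (eTNC) for $\GG_m$.

There has since been much progress in the settings where the rationality of
leading terms is classical. Dasgupta, Kakde and Silliman \cite{dks} proved
the minus part of the eTNC for abelian CM-extensions, and Bullach and Hofer
\cite{bh} carried out the strategy of \cite{bks} in many cases over imaginary
quadratic fields. Over a general base field the first obstacle is Stark's
conjecture. One does not even know that the ratio $A(\chi)$ of Stark's
regulator to the leading term at $s=0$ of $L(\chi,s)$ is algebraic. For
characters of mixed signature of real quadratic fields, the algebraicity of
the Stark--Shintani invariants has only recently been established, by
Radchenko and Wheeler \cite{rw}.

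We ask here how much of this obstacle is already present when $\Delta$ is
trivial. The layers of a $\ZZ_p$-extension are very special among abelian
extensions. Nevertheless, once the base field is allowed to vary, they turn
out to carry essentially the whole problem.

\subsection{Elements that are detected by $\ZZ_p$-extensions}

For $\sigma$ in $G_\QQ:=\Gal(\overline\QQ/\QQ)$ and a prime $p$, let
$\sigma_p$ be the pro-$p$ part of $\sigma$. We call $\sigma$
{\em $p$-visible} if there exist a number field $F$ fixed by $\sigma$ and a
$\ZZ_p$-extension of $F$ on which $\sigma$ acts non-trivially.

Since $\ZZ_p$-extensions are unramified outside $p$, inertia groups away
from $p$ give an obstruction to visibility. Our first result says that there
is no other.

\begin{theorem}\label{visible}
Let $p$ be any prime. An element $\sigma$ of $G_\QQ$ is $p$-visible if and
only if $\sigma_p$ does not belong to the inertia group of any place of
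$\overline\QQ$, finite or archimedean, that does not lie above $p$.
\end{theorem}

The proof uses neither Leopoldt's conjecture nor the vanishing of
$\mu$-invariants. Cyclotomic $\ZZ_p$-extensions already detect a dense open
set of elements, so the content of the theorem lies in the remaining ones.
Our applications use compactness and need every element.

\subsection{Induction and Stark's conjecture}

Let $\Pi$ be a set of primes, and let $\QQ(\Pi)$ be the field generated by
all roots of unity of $p$-power order with $p\in\Pi$. A linear character
$\psi$ of $G_F$ of finite order is {\em of type $\Pi$} if its $p$-primary
component factors through a $\ZZ_p$-extension of $F$ for each $p\in\Pi$ and is
trivial for each $p\notin\Pi$.

\begin{theorem}\label{induction}
Every Artin character of $G_\QQ$ with values in $\QQ(\Pi)$ is a $\QQ$-linear
combination of
\begin{itemize}
\item[(a)] characters induced from characters of type $\Pi$ of number fields,
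\item[(b)] characters induced from totally odd linear characters of totally
real fields, and
\item[(c)] Dirichlet characters.
\end{itemize}
\end{theorem}

The span of the characters in (a) is determined exactly in Theorem
\ref{criterion}. Non-cyclotomic $\ZZ_p$-extensions are essential here, since
characters induced from cyclotomic ones take integer values on
$\Gal(\overline\QQ/\QQ^{\rm ab})$.

Stark's conjecture is known for the characters in (b) and (c). We therefore
obtain the following reduction.

\begin{corollary}\label{stark}
Let $\chi$ be an Artin character of a number field with values in $\QQ(\Pi)$.
\begin{itemize}
\item[(i)] If $A(\psi)$ is algebraic for every character $\psi$ of type $\Pi$
of every number field, then $A(\chi)$ is algebraic.
\item[(ii)] If Stark's conjecture holds for every such $\psi$, then it holds
for $N\chi$ for some integer $N>0$. In other words, it holds for $\chi$ up to
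roots of unity.
\end{itemize}
\end{corollary}

If $\Pi$ is the set of all primes, this applies to every Artin character. If
$\Pi=\{p\}$, it applies to every character of every Galois $p$-extension,
abelian or not, and with arbitrary ramification.

The main conjecture of \cite{bks} makes no prediction at trivial zeroes, but
these disappear after twisting.

\begin{corollary}\label{imc}
Fix a prime $p$. Assume \cite[Conjecture 3.1]{bks} for every
$\ZZ_p$-extension of every number field (so that $\Delta$ is trivial) and
every isomorphism $\CC\simeq\CC_p$. Let $\chi$ be an Artin character of a
number field with values in $\QQ(\mu_{p^\infty})$. Then $A(\chi\omega)$ is
algebraic for all but finitely many characters $\omega$ of finite order of the
cyclotomic $\ZZ_p$-extension of $\QQ$.
\end{corollary}

\subsection{Scope and earlier work}

These results fall short of the goal that motivates them. We prove no new
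case of Stark's conjecture, of the main conjecture or of the eTNC. Theorems
\ref{visible} and \ref{induction} are unconditional, but the two corollaries
are reductions. We have also not removed the integer $N$ from Corollary
\ref{stark}(ii).

Several ingredients have a history. The gap between local and global
embeddability in a $\ZZ_p$-extension was studied by Bertrandias and Payan
\cite{bp}. Our auxiliary extensions are produced by the method of Gras and
Munnier \cite{gm}. Tame ramification is used to remove a global obstruction in
Bosca's work on capitulation \cite{bosca}. The device of increasing the degree
of a field while keeping an obstruction group under control occurs in work of
Ozaki \cite{ozaki} and of Hajir, Maire and Ramakrishna \cite{hmr}. Lemma
\ref{global} is a form of a theorem of Chevalley \cite{chevalley}. We have not
found Theorems \ref{visible} and \ref{induction} in the literature.

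\begin{notation}
Number fields are subfields of $\overline\QQ$, and homomorphisms of
topological groups are continuous. For a field $E$ we write $G_E$ for its
absolute Galois group and $\mu(E)$ for the torsion subgroup of $E^\times$. The
numbers of real and complex places of a number field $k$ are $r_1(k)$ and
$r_2(k)$.

For a place $w$ of $\overline\QQ$ we write $I_w\subset D_w\subset G_\QQ$ for
its inertia and decomposition groups, with $I_w=D_w$ if $w$ is archimedean.
Linear Galois characters are identified with characters of local
multiplicative groups, or of idele class groups, by class field theory.

The $p$-primary component of a linear character $\theta$ of finite order is
$\theta_p$, so that $\theta_p(\sigma)=\theta(\sigma_p)$. We say that $\theta$
has {\em $\Pi$-order} if $\theta_p=1$ for all $p\notin\Pi$. The dual of an
$\FF_p$-vector space $M$ is $M^\vee$.
\end{notation}

\section{Lifting characters of order $p$}\label{lifting}

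In this section we fix a prime $p$ and write characters additively. We
construct extensions of degree $p$ over which characters that lift to $\ZZ_p$
everywhere locally do so globally.

\subsection{Selmer groups}

Let $k$ be a number field. Put $\delta(k):=1$ if $\mu_p\subset k$, and
$\delta(k):=0$ otherwise. Let $Q$ be a finite set of primes of $k$ whose norms
are congruent to $1$ modulo $p$. We define
\begin{align*}
\cS_Q(k)&:=\{\theta\in\Hom(G_k,\FF_p)\mid \theta(\mu(k_v))=0
   \text{ for every place }v\notin Q\},\\
B(k)&:=\{\alpha\in k^\times/k^{\times p}\mid
   \alpha\in\mu(k_v)k_v^{\times p}\text{ for every place }v\},\\
B_Q(k)&:=\{\alpha\in B(k)\mid \alpha\in k_\frq^{\times p}
   \text{ for every }\frq\in Q\}.
\end{align*}
At a finite place $v\nmid p$ the condition on $\theta$ says that it is
unramified, and at a real place it says that $\theta$ is locally trivial. The
group $B(k)$ lies in the finite group
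\[
\Sigma(k):=\{\alpha\in k^\times/k^{\times p}\mid
 p\text{ divides }{\rm ord}_v(\alpha)\text{ for every finite }v\nmid p\}.
\]
We set
\[
\cS(k):=\cS_\emptyset(k),\qquad b(k):=\dim B(k),\qquad
e(k):=b(k)+1-\delta(k).
\]

\begin{lemma}\label{dimension}
One has
\[ \dim\cS_Q(k)=r_2(k)+1-\delta(k)+\#Q+\dim B_Q(k).\]
In particular, $\dim\cS(k)=r_2(k)+e(k)$.
\end{lemma}

\begin{proof}
Let $L_v\subset H^1(k_v,\FF_p)$ be the local conditions that define
$\cS_Q(k)$. By local class field theory the dual Selmer group in
$H^1(k,\mu_p)$ is $B_Q(k)$. The formula of Greenberg and Wiles
\cite[(8.7.9)]{nsw} therefore reads
\[
\dim\cS_Q(k)-\dim B_Q(k)=1-\delta(k)+\sum_v(\dim L_v-1).
\]
The summand is $[k_v:\QQ_p]$ if $v\mid p$, is $1$ if $v\in Q$, is $-1$ if $v$
is archimedean, and is $0$ otherwise. The sum is thus $r_2(k)+\#Q$.
\end{proof}

Let $Y_k$ be the Galois group over $k$ of the compositum of all its
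$\ZZ_p$-extensions, and put $\cZ(k):=\Hom(Y_k,\FF_p)$. This is the space of
reductions modulo $p$ of homomorphisms $G_k\to\ZZ_p$. Such homomorphisms kill
every $\mu(k_v)$, so $\cZ(k)\subset\cS(k)$.

Class field theory gives an exact sequence
\begin{equation}\label{cft}
\QQ_p\otimes_\ZZ\cO_k^\times\xrightarrow{\ \log_p\ }\QQ_p\otimes_\QQ k
\longrightarrow\QQ_p\otimes_{\ZZ_p}Y_k\longrightarrow0
\end{equation}
that is equivariant for automorphisms of $k$. In particular,
$\dim\cZ(k)\geq r_2(k)+1$.

\subsection{Auxiliary extensions}

\begin{definition}
Let $D$ be a subspace of $\cS(k)$. Let $\psi$ be an element of
$\Hom(G_k,\FF_p)$, and let $Q$ be the set of primes at which it ramifies. We
call $\psi$ {\em $D$-admissible} if
\begin{itemize}
\item[(A1)] $\psi$ is locally trivial at all $p$-adic and archimedean places;
\item[(A2)] $\#Q=b(k)+1$ and $B_Q(k)=0$;
\item[(A3)] the Frobenius elements of the primes in $Q$ span a subspace of
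$D^\vee$ of dimension at least $e(k)$.
\end{itemize}
\end{definition}

By (A1) the primes in $Q$ are tamely ramified. Their norms are therefore
congruent to $1$ modulo $p$, so that (A2) makes sense.

\begin{lemma}\label{exists}
If $\dim D\geq e(k)$, then there is a $D$-admissible character.
\end{lemma}

\begin{proof}
We omit $k$ from the notation $b,\delta,B,\Sigma$. Put $k':=k(\mu_p)$ and fix
a generator $\zeta$ of $\mu_p$. Since $[k':k]$ is prime to $p$, Kummer theory
identifies $\Gal(k'(\Sigma^{1/p})/k')$ with $\Sigma^\vee$. If $k_D$ is the
extension of $k$ cut out by $D$, then $\Gal(k'k_D/k')=D^\vee$.

We first choose $\lambda_1,\ldots,\lambda_b$ in $\Sigma^\vee$ that restrict
to a basis of $B^\vee$.

If $\delta=1$, then Kummer theory identifies $D$ with a subspace of $\Sigma$
of dimension at least $b$. In this case we also require
$\lambda_1,\ldots,\lambda_b$ to be independent on $D$. To see that this is
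possible, take a subspace $D'$ of dimension $b$ with
$D\cap B\subset D'\subset D$. Any injection $D\cap B\to\FF_p^b$ extends to
isomorphisms from both $B$ and $D'$ onto $\FF_p^b$. These define a linear map
on $B+D'$, which we extend to $\Sigma$.

If $\delta=0$, then $k'k_D$ and $k'(\Sigma^{1/p})$ are linearly disjoint over
$k'$. Indeed, $\Gal(k'/k)$ acts trivially on the first Galois group and
through a non-trivial character on the second. In this case we also choose
independent elements $\lambda_0',\ldots,\lambda_b'$ of $D^\vee$.

Put $\lambda_0:=-(\lambda_1+\cdots+\lambda_b)$. By Chebotarev's theorem there
are distinct primes $\frq_0,\ldots,\frq_b$ of $k$, prime to $p$ and split
completely in $k'$, and primes $\mathfrak Q_i$ of $k'$ above them, such that
the Frobenius element of $\mathfrak Q_i$ is $\lambda_i$ in $\Sigma^\vee$ and,
if $\delta=0$, is $\lambda_i'$ in $D^\vee$. The set
$Q:=\{\frq_0,\ldots,\frq_b\}$ satisfies (A2) and (A3).

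It remains to construct $\psi$. Let $J$ be the idele group of $k$, and put
\[
U:=\prod_{v\mid p\infty}k_v^\times\times\prod_{v\nmid p\infty}\cO_v^\times.
\]
Let $\rho_i:\cO_{\frq_i}^\times\to\FF_p$ be the $p$-th power residue symbol
defined by $\mathfrak Q_i$ and $\zeta$, and regard $\rho:=\sum_i\rho_i$ as a
character of $U$. Suppose that $u\in U$ is equal to $\alpha y^p$ with
$\alpha\in k^\times$ and $y\in J$. Then $\alpha$ represents an element of
$\Sigma$, and
\[ \rho(u)=\sum_{i=0}^b\lambda_i(\alpha)=0.\]
So $\rho$ factors through the image of $U$ in $J/k^\times J^p$. This image is
an open subgroup of an elementary abelian pro-$p$ group, so $\rho$ extends to
an $\FF_p$-valued character $\psi$ of $J/k^\times J^p$. This character
satisfies (A1) and ramifies exactly at $Q$.
\end{proof}

\subsection{Invariant characters}

The Frobenius element of a totally ramified prime is Galois invariant. We use
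this fact twice, once modulo $p$ and once integrally.

\begin{proposition}\label{key}
Let $\psi$ be a $D$-admissible character, and let $F/k$ be the extension of
degree $p$ that it cuts out.
\begin{itemize}
\item[(i)] One has $r_2(F)=p\,r_2(k)$ and $e(F)\leq e(k)$.
\item[(ii)] If $D\subset\cZ(k)$, then the restriction to $G_F$ of every
element of $\cS(k)$ belongs to $\cZ(F)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $C:=\Gal(F/k)$, $r:=r_2(k)$ and $e:=e(k)$. By (A1) we have $r_2(F)=pr$.
Local norms of roots of unity are roots of unity, so restriction maps $\cS(k)$
into $\cS(F)^C$. We first show that
\begin{equation}\label{invariants}
\dim\cS(F)^C\leq r+e.
\end{equation}

Take $\theta$ in $\cS(F)^C$, and let $F_\theta$ be the extension of $F$ that
it cuts out. Then $\Gal(F_\theta/k)$ is a central extension of the cyclic group
$C$, so it is abelian. Since $\theta$ is unramified above $Q$, the inertia
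group in $\Gal(F_\theta/k)$ of any prime in $Q$ maps isomorphically to $C$. The
extension therefore splits, and $\theta$ is the restriction of some
$\theta_0\in\Hom(G_k,\FF_p)$.

The character $\theta_0$ is unramified at finite places outside $Q$ that do
not divide $p$. By (A1) it agrees locally with $\theta$ at the places dividing
$p\infty$. Hence $\theta_0\in\cS_Q(k)$. This space has dimension $r+e+1$, by
Lemma \ref{dimension} and (A2), and it contains the non-zero element $\psi$,
which restricts to zero. This proves (\ref{invariants}).

For $\frq\in Q$ let $\varphi_\frq$ denote the Frobenius element of the unique
prime of $F$ above $\frq$, regarded in either $\cS(F)^\vee$ or $Y_F$. It is
fixed by $C$. Since the residue degree is one, it restricts to the Frobenius
element of $\frq$.

To prove (i), decompose $M:=\cS(F)^\vee$ into Jordan blocks for a generator of
$C$. Each block has size at most $p$, and by (\ref{invariants}) there are at
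most $r+e$ blocks. The number of blocks of size one is the rank of
$M^C\to M_C$. The natural map $M\to D^\vee$ factors through $M_C$, so (A3)
shows that this rank is at least $e$. Therefore
\[
pr+e(F)=\dim M\leq p(r+e)-(p-1)e=pr+e.
\]

To prove (ii), we use the classification of $\ZZ_p[C]$-lattices (see
\cite[\S34B]{cr}) to write
\[
Y_F\simeq\ZZ_p^{\,a_1}\oplus\ZZ_p[\zeta_p]^{a_2}\oplus\ZZ_p[C]^{a_3}.
\]
Then
\[ \dim\cZ(F)^C=\dim(Y_F/pY_F)_C=a_1+a_2+a_3.\]

The invariants of the summands of the second and third kinds have zero image
in $(Y_F/pY_F)_C$. So the image of $Y_F^C$ in that space has dimension $a_1$.
As $D\subset\cZ(k)$, there is a natural map $Y_F\to Y_k\to D^\vee$, and it
factors through $(Y_F/pY_F)_C$. Applying (A3) to the elements $\varphi_\frq$
gives $a_1\geq e$.

Next, $a_2+a_3$ is the multiplicity of $\QQ_p(\zeta_p)$ in
$\QQ_p\otimes Y_F$. Its multiplicity in $\QQ_p\otimes F$ is $[k:\QQ]$. Its
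multiplicity in $\QQ_p\otimes\cO_F^\times$ is $r_1(k)+r$, because the
archimedean places split in $F$. By (\ref{cft}) we get $a_2+a_3\geq r$.

Thus $\dim\cZ(F)^C\geq r+e$. Comparing with (\ref{invariants}) gives
$\cZ(F)^C=\cS(F)^C$, which proves (ii).
\end{proof}

We can now carry out the construction inside the fixed field of a prescribed
automorphism.

\begin{corollary}\label{split case}
Let $\chi\in\Hom(G_k,\FF_p)$ be unramified at all finite places and locally
trivial at all places dividing $p\infty$. Then every $\sigma\in G_k$ with
$\chi(\sigma)\neq0$ is $p$-visible.
\end{corollary}

\begin{proof}
The hypotheses are preserved when $k$ is replaced by a finite extension fixed
by $\sigma$. Every element of $G_\QQ$ fixes either $\sqrt{-3}$ or a cube root
of $2$, so we may assume that $r_2(k)\geq1$.

If $\psi$ is $D$-admissible, then so is $\psi+a\chi$ for every $a\in\FF_p$. As
$\chi(\sigma)\neq0$, the character in Lemma \ref{exists} can therefore always
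be chosen so that $\sigma$ fixes the field it cuts out.

By Lemma \ref{dimension} we may take $D=\cS(k)$. By Proposition \ref{key}(i),
passing to the resulting field multiplies $r_2$ by $p$ and does not increase
$e$. After finitely many such steps we may assume that $r_2(k)+1\geq e(k)$.

We may then take $D=\cZ(k)$. Proposition \ref{key}(ii) gives a field $F$ fixed
by $\sigma$ and a homomorphism $\phi:G_F\to\ZZ_p$ that reduces to $\chi$ modulo
$p$. In particular, $\phi(\sigma)\neq0$.
\end{proof}

\section{The proof of Theorem \ref{visible}}

Necessity is clear. Indeed, if $\sigma\in G_F$ and $\phi:G_F\to\ZZ_p$ is a
homomorphism, then $\phi(\sigma)=\phi(\sigma_p)$, and $\phi$ vanishes on
inertia groups away from $p$.

For the converse we put $\tau:=\sigma_p$ and assume that $\tau\notin I_w$ for
every place $w\nmid p$. In particular, $\tau\neq1$.

\subsection{Elements outside decomposition groups}

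Suppose first that $\tau$ lies in no decomposition group. Choose a finite
Galois extension $L/\QQ$ on which $\tau$ acts non-trivially, and let $k$ be
the fixed field of $\sigma$ in $L$. Then there is a homomorphism
$\chi:\Gal(L/k)\to\FF_p$ with $\chi(\sigma)\neq0$.

Let $S$ consist of the places of $k$ that divide $p\infty$ or ramify in $L$,
and put
\[
Z:=\{g\in G_k\mid \chi(g)\neq0,\text{ and }g\in D_w
 \text{ for some }w\text{ above }S\}.
\]
This set is compact, since the decomposition groups above $S$ form finitely
many conjugacy classes in $G_k$.

The set $Z$ does not meet the closed subgroup generated by $\sigma$. Indeed,
if $g$ lies in that subgroup and $\chi(g)\neq0$, then $g_p$ and $\tau$ generate
the same closed subgroup, so $g\in D_w$ would imply $\tau\in D_w$.

By compactness, some open subgroup $H$ of $G_k$ contains $\sigma$ and does not
meet $Z$. The restriction of $\chi$ to $H$ is locally trivial at every place
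above $S$ and unramified elsewhere. Corollary \ref{split case} now shows that
$\sigma$ is $p$-visible.

\subsection{Elements of decomposition groups}

We use the following observation.

\begin{lemma}\label{transfer}
If $\tau$ is $p$-visible, then so is $\sigma$.
\end{lemma}

\begin{proof}
Let $H$ be an open subgroup containing $\tau$, and let $\phi:H\to\ZZ_p$ satisfy
$\phi(\tau)\neq0$. Choose an open normal subgroup $N$ of $G_\QQ$ inside $H$.
Put $H':=\langle\sigma\rangle N$ and $d:=[H':N]$. The transfer
$H'\to N^{\rm ab}$ sends $\sigma$ to $\sigma^d$, and
$\phi(\sigma^d)=\phi(\tau^d)=d\phi(\tau)\neq0$.
\end{proof}

Suppose now that $\tau\in D_w$. By our assumption $w$ is finite. If $w\nmid p$,
then $\tau$ has non-trivial image in the pro-$p$ part of $D_w/I_w$. It
therefore acts non-trivially on the cyclotomic $\ZZ_p$-extension of $\QQ$.

So suppose that $w\mid p$, and identify $D_w$ with $G_{\QQ_p}$. Let $K$ be an
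imaginary quadratic field in which $p$ splits. Then $\tau\in G_K$. Let
$\mathfrak p$ be the prime of $K$ below $w$.

The $\ZZ_p$-extension of $K$ unramified outside $\overline{\mathfrak p}$ has
infinite residue degree at $\mathfrak p$, because a generator of a power of
$\mathfrak p$ is not a root of unity. This extension detects $\tau$ if
$\tau\notin I_w$.

Finally, let $\tau\in I_w$. We claim that $\tau$ has image of infinite order in
$G_E^{\rm ab}$ for some finite extension $E/\QQ_p$ that it fixes.

To see this, let $E_0$ be the fixed field of $\tau$ in a finite Galois
extension of $\QQ_p$ on which it acts non-trivially. Let $E_n/E_0$ be
unramified of degree $p^n$. The image of $\tau$ in $G_{E_n}^{\rm ab}$
corresponds to a principal unit $u_n$ of $E_n$. These units are compatible
under norms, and $u_0\neq1$. The union of the fields $E_n$ contains only
finitely many roots of unity of $p$-power order, say all in $E_m$. If every
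$u_n$ were torsion, then we would have $u_m=u_n^{p^{n-m}}=1$ for large $n$.
This contradiction proves the claim.

Fix such a field $E$, and let $u$ be the unit of $E$ that corresponds to
$\tau$. By weak approximation and Krasner's lemma there is a totally real field
$F^+$ whose completion at $w$ is $E$. The field $F:=F^+K$ is CM and is fixed by
$\tau$. Its place $v$ below $w$ satisfies $F_v=E$ and $v\neq\overline v$.

The element of $\QQ_p\otimes F$ that equals $\log_p(u)\neq0$ at $v$, and zero
elsewhere, is not fixed by complex conjugation. On the other hand, complex
conjugation fixes $\QQ_p\otimes\cO_F^\times$ pointwise. By (\ref{cft}) the image
of $\tau$ in $Y_F$ is non-zero.

In every case $\tau$ is $p$-visible. Lemma \ref{transfer} completes the proof
of Theorem \ref{visible}.\qed

\section{An induction theorem}

From now on characters take values in $\CC$. Let $\cR$ be the $\QQ$-span of the
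Artin characters of $G_\QQ$, regarded as a ring of locally constant functions
$G_\QQ\to\QQ^{\rm ab}$. Under the identification
$\Gal(\QQ^{\rm ab}/\QQ)=\widehat\ZZ^\times$ one has
\begin{equation}\label{galois}
f(\sigma^a)=a(f(\sigma))\qquad
(f\in\cR,\ \sigma\in G_\QQ,\ a\in\widehat\ZZ^\times).
\end{equation}

\subsection{The span of the characters of type $\Pi$}

Fix $\Pi$, and let $\cW\subset\cR$ be the $\QQ$-span of the characters
$\Ind_F^\QQ\psi$ with $\psi$ of type $\Pi$.

A homomorphism $G_F\to\QQ_p/\ZZ_p$ factors through a $\ZZ_p$-extension exactly
when it lifts to a homomorphism $G_F\to\QQ_p$. So the characters of type $\Pi$
are stable under products, restriction and conjugation. By Mackey's formula
$\cW$ is a subring of $\cR$, and it contains all permutation characters.

For $\sigma\in G_\QQ$ we put
\[ \Pi_\sigma:=\{p\in\Pi\mid\sigma\text{ is }p\text{-visible}\}.\]
This set depends only on the conjugacy class of $\sigma$, and Theorem
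\ref{visible} describes it explicitly.

\begin{theorem}\label{criterion}
An element $f$ of $\cR$ belongs to $\cW$ if and only if
$f(\sigma)\in\QQ(\Pi_\sigma)$ for every $\sigma\in G_\QQ$.
\end{theorem}

\begin{proof}
Necessity follows from the formula for an induced character. For the converse
we fix $\sigma$, and first show that $f(\sigma)$ lies in
\[ \cW(\sigma):=\{h(\sigma)\mid h\in\cW\}.\]
This is a $\QQ$-subalgebra of $\QQ^{\rm ab}$, and hence a field.

Let $f$ factor through $\Gal(L/\QQ)$, and let $k$ be the fixed field of
$\sigma$ in $L$. Put $n:=[L:k]$, and let $m$ be the largest divisor of $n$ whose
prime factors all lie in $\Pi_\sigma$. Then
\[ f(\sigma)\in\QQ(\mu_n)\cap\QQ(\Pi_\sigma)=\QQ(\mu_m).\]

Let $\chi$ be a character of order $m$ of the cyclic group $\Gal(L/k)$. For
each $p\mid m$, choose a number field $F_p$ fixed by $\sigma$ and a
homomorphism $\phi_p:G_{F_p}\to\ZZ_p$ with $\phi_p(\sigma)\neq0$. Composing
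$\phi_p$ with a suitable character of $\ZZ_p$ gives a character $\theta^{(p)}$
with $\theta^{(p)}(\sigma)=\chi_p(\sigma)$.

Let $F$ be the extension of the compositum of $k$ and the fields $F_p$ that is
cut out by $\chi^{-1}\prod_p\theta^{(p)}$. Then $\sigma$ fixes $F$, and the
restriction of $\chi$ to $G_F$ is of type $\Pi$.

Let $\sigma_1=\sigma,\sigma_2,\ldots,\sigma_t$ be the conjugates
$y^{-1}\sigma y$ that lie in $G_F$, where $y$ runs over representatives of
$G_\QQ/G_F$. For every integer $j$ we have
\[
\sum_{i=1}^t\chi(\sigma_i)^j=(\Ind_F^\QQ\chi^j)(\sigma)\in\cW(\sigma).
\]

Now let $a\in\widehat\ZZ^\times$ fix $\cW(\sigma)$. Then $a$ fixes all of these
power sums, so it permutes the multiset $\{\chi(\sigma_i)\}_i$. In particular,
$\chi(\sigma)^a=\chi(\sigma_i)$ for some $i$.

The image of $\sigma_i$ in $\Gal(L/\QQ)$ lies in $\Gal(L/k)$ and has order $n$.
So it is the image of $\sigma^c$ for some $c\in\widehat\ZZ^\times$. Since
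$\chi(\sigma)$ has order $m$, we have $a\equiv c\pmod m$. By (\ref{galois}),
\[
a(f(\sigma))=c(f(\sigma))=f(\sigma^c)=f(\sigma_i)=f(\sigma).
\]
Galois theory now gives $f(\sigma)\in\cW(\sigma)$.

For each $\sigma$, choose $h_\sigma\in\cW$ with $h_\sigma(\sigma)=f(\sigma)$.
The zero set of $f-h_\sigma$ is open and closed. It is stable under conjugation
and, by (\ref{galois}), under $g\mapsto g^a$ for $a\in\widehat\ZZ^\times$. By
compactness there is a finite partition $G_\QQ=\bigsqcup_iU_i$ into sets with
these properties, together with elements $h_i\in\cW$ such that $f=h_i$ on
$U_i$.

By Artin's theorem \cite[\S13.1]{serre}, the characteristic function of each
$U_i$ is a $\QQ$-linear combination of permutation characters. Hence
$f=\sum_i\mathbf 1_{U_i}h_i$ belongs to $\cW$.
\end{proof}

\subsection{Local conditions}

For each prime $\ell$ we fix a place $w$ of $\overline\QQ$ above $\ell$ and
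write $D_\ell:=D_w=G_{\QQ_\ell}$. We call a function $f$ on $D_\ell$ {\em good}
if $f(\sigma)\in\QQ(\Pi_\sigma)$ for all $\sigma\in D_\ell$. Good functions
form a $\QQ$-vector space that is stable under multiplication by functions with
values in $\QQ$. We say that $f\in\cR$ is {\em good at $\ell$} if its
restriction to $D_\ell$ is good.

\begin{lemma}\label{good}\
\begin{itemize}
\item[(i)] Let $E/\QQ_\ell$ be finite. Let $\theta$ be a linear character of
$G_E$ of $\Pi$-order such that $\theta_p$ is unramified for every $p\neq\ell$.
Then $\Ind_E^{\QQ_\ell}\theta$ is good.
\item[(ii)] Let $f\in\cR$ take values in $\QQ(\Pi)$. Then $f$ is good at all
but finitely many primes. If it is good at every prime, then $f\in\cW$.
\end{itemize}
\end{lemma}

\begin{proof}
Decomposition groups of distinct finite places of $\overline\QQ$ intersect
trivially \cite[(12.1.3)]{nsw}. So an element that commutes with a non-trivial
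element of such a group belongs to that group. Theorem \ref{visible} therefore
has the following consequence.
\begin{itemize}
\item[$(\ast)$] If $\sigma$ is not $p$-visible, then either $\sigma_p^2=1$, or
there is a unique finite place $w$ with $\sigma\in D_w$, and this place
satisfies $w\nmid p$ and $\sigma_p\in I_w$.
\end{itemize}

In the setting of (i), it follows that $\theta_p(\sigma)=\pm1$ for all
$\sigma\in G_E$ and all $p\notin\Pi_\sigma$. Thus
$\theta(\sigma)\in\QQ(\Pi_\sigma)$, and (i) follows from the formula for an
induced character.

For (ii), let $f$ factor through $\Gal(L/\QQ)$. Suppose that $\sigma$ lies in
no decomposition group above a prime that ramifies in $L$, and let $n$ be its
order in $\Gal(L/\QQ)$. By $(\ast)$, the $p$-part of $n$ is at most $2$ for
every $p\in\Pi\setminus\Pi_\sigma$. Hence
\[ f(\sigma)\in\QQ(\mu_n)\cap\QQ(\Pi)\subset\QQ(\Pi_\sigma).\]
This proves the first assertion. Combined with Theorem \ref{criterion}, it also
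proves the second.
\end{proof}

To remove the finitely many local obstructions we shall globalize local
characters, keeping control of the auxiliary ramification.

\begin{lemma}\label{global}
Let $F$ be a number field, $\ell$ a prime and $n$ a positive integer. For each
$v\mid\ell$, let $\theta_v$ be a character of $F_v^\times$ of order dividing
$n$. Then there is a linear character $\Theta$ of $G_F$, of order dividing a
power of $n$, such that
\begin{itemize}
\item[(i)] $\Theta$ restricts to $\theta_v$ at each $v\mid\ell$ and is locally
trivial at the archimedean places;
\item[(ii)] every prime $\frq\nmid\ell$ at which $\Theta$ ramifies lies above a
rational prime $q\nmid n$ and satisfies $F_\frq=\QQ_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U:=\cO_F[1/\ell]^\times$. By the Grunwald--Wang theorem
\cite[Chapter X]{at}, an element of $U$ that is a $2n$-th power modulo almost
all primes is an $n$-th power in $F$, and hence in $U$.

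Apart from finitely many primes, the subgroup of $U$ consisting of the $2n$-th
powers modulo $\frq$ depends only on the Frobenius class of $\frq$ in
$F(\mu_{2n},U^{1/2n})/F$. Each class contains infinitely many primes of the
kind described in (ii). So there is a finite set $Q$ of such primes, prime to
$\ell$, for which the kernel of
\[ U\longrightarrow\prod_{\frq\in Q}(\cO_F/\frq)^\times\]
is contained in $U^n$.

The restriction of $\prod_{v\mid\ell}\theta_v^{-1}$ to $U$ therefore comes from
a character $\rho$ of this product of residue groups. The character
$\rho\prod_v\theta_v$ of
\[
\prod_{v\mid\ell\infty}F_v^\times\times\prod_{v\nmid\ell\infty}\cO_v^\times
\]
is trivial on $U$. It thus defines a character of an open subgroup of finite
index in the idele class group. We extend it to the whole group, and let
$\Theta$ be the product of its $p$-primary components for $p\mid n$.
\end{proof}

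\subsection{The proof of Theorem \ref{induction}}

Let $\mathcal K$ be the $\QQ$-span of those characters of the kinds (b) and (c)
in Theorem \ref{induction} that take values in $\QQ(\Pi)$.

\begin{proposition}\label{correction}
Let $E/\QQ_\ell$ be finite, and let $\theta$ be a linear character of $G_E$ of
$\Pi$-order. Then there is an element $h$ of $\mathcal K$ such that $h$ is good
at every prime other than $\ell$, and $h|_{D_\ell}-\Ind_E^{\QQ_\ell}\theta$ is
good.
\end{proposition}

\begin{proof}
Choose a totally real field $F$ with a place $v$ for which $F_v=E$. Apply Lemma
\ref{global} with $n$ the order of $\theta$, using $\theta$ at $v$ and the
trivial character at the other places above $\ell$. Let $Q$ be the set of
primes not above $\ell$ at which the resulting character $\Theta$ ramifies.

Take $\frq\in Q$, lying above $q$. The local component $\Theta_\frq$ is a
character of $\QQ_q^\times$ whose order is prime to $q$. We claim that there is
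a Dirichlet character $\xi^\frq$ of $\Pi$-order with local component
$\Theta_\frq$ at $q$, such that each $\xi^\frq_p$ is unramified at the finite
primes other than $p$ and $q$.

Indeed, for each $p\mid n$ we can match the $p$-primary component of
$\Theta_\frq$ on $\ZZ_q^\times$ by a character modulo $q$. We then correct the
value at $q$ by a character of the cyclotomic $\ZZ_p$-extension of $\QQ$, in
which the Frobenius element of $q$ has infinite order.

Let $\eta$ be an odd quadratic Dirichlet character that is trivial on $D_\ell$,
and put
\[
h:=\eta\cdot\Bigl(\Ind_F^\QQ\Theta-\sum_{\frq\in Q}\xi^\frq\Bigr).
\]
The character $\Theta\cdot\eta|_{G_F}$ is totally odd, so $h\in\mathcal K$.

For any prime $\ell'$, Mackey's formula expresses the restriction of
$\Ind_F^\QQ\Theta$ to $D_{\ell'}$ as the sum of the characters induced from the
local components of $\Theta$ above $\ell'$. By Lemma \ref{good}(i), each of
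these terms is good, except possibly for the term $\Ind_E^{\QQ_\ell}\theta$ at
$v$ and the terms $\Theta_\frq$ for $\frq\in Q$.

By the same lemma, $\xi^\frq$ is good at every prime other than $q$. At $q$ it
cancels the term $\Theta_\frq$. Since $\eta$ takes rational values and is
trivial on $D_\ell$, the element $h$ has the required properties.
\end{proof}

Now let $f$ be an Artin character of $G_\QQ$ with values in $\QQ(\Pi)$. For each
prime $\ell$, we claim that $f|_{D_\ell}$ is a $\QQ$-linear combination of
characters $\Ind_E^{\QQ_\ell}\theta$ with $\theta$ linear of $\Pi$-order.

To see this, we pass to a finite quotient of $D_\ell$. Artin's theorem and the
projection formula reduce the claim to the case of a cyclic group
$C_1\times C_2$, where the prime factors of $\#C_1$ lie in $\Pi$ and those of
$\#C_2$ do not. A character of this group with values in $\QQ(\Pi)$ is a sum of
products of a linear character of $C_1$ with a rational-valued character of
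$C_2$. A second application of Artin's theorem, to $C_2$, proves the claim.

By Proposition \ref{correction} there is therefore an element
$h_\ell\in\mathcal K$ that is good at all primes other than $\ell$ and for which
$f-h_\ell$ is good at $\ell$. Let $\ell$ run over the finitely many primes at
which $f$ is not good. Then $f-\sum_\ell h_\ell$ takes values in $\QQ(\Pi)$ and
is good at every prime. By Lemma \ref{good}(ii) it belongs to $\cW$. This proves
Theorem \ref{induction}.\qed

\section{Consequences for leading terms}

\subsection{Stark's conjecture}

Let $L/k$ be a finite Galois extension of number fields with group $G$. Let $X$
be the group of divisors of degree zero supported on the archimedean places of
$L$, and fix an isomorphism of $\QQ[G]$-modules
$\QQ\otimes X\simeq\QQ\otimes\cO_L^\times$. For a character $\chi$ of $G$, let
$R(\chi)$ be the associated Stark regulator, and put
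\[ A(\chi):=R(\chi)/L^\ast(\chi,0).\]
Stark's conjecture for $\chi$ asserts that $A(\chi)^\alpha=A(\chi^\alpha)$ for
every $\alpha\in\Aut(\CC)$.

We use the following facts from \cite[Chapters I and III]{tate}.
\begin{itemize}
\item One has $A(\chi+\chi')=A(\chi)A(\chi')$.
\item Both the validity of the conjecture and the algebraicity of $A(\chi)$ are
independent of the chosen isomorphism. They are unaffected by removing Euler
factors (with the corresponding change to $S$-units), by inflation and by
induction.
\item The conjecture holds for Dirichlet characters. By the theorem of Klingen
and Siegel, it also holds for totally odd linear characters of totally real
fields.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{stark}]
Let $\chi$ be a character of $G_k$ with values in $\QQ(\Pi)$. By Theorem
\ref{induction} there is an integer $N>0$ and an equality
\begin{equation}\label{relation}
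N\Ind_k^\QQ\chi=\sum_in_i\Ind_{F_i}^\QQ\psi_i+\sum_jm_j\kappa_j.
\end{equation}
Here $n_i$ and $m_j$ are integers, each $\psi_i$ is of type $\Pi$, and each
$\kappa_j$ is of the kind (b) or (c). Stark's conjecture holds for every
$\kappa_j$. So $A(\chi)^N$ is algebraic if every $A(\psi_i)$ is algebraic, and
the conjecture holds for $N\chi$ if it holds for every $\psi_i$.
\end{proof}

\subsection{The higher rank main conjecture}

Let $F_\infty/F$ be a $\ZZ_p$-extension with Iwasawa algebra $\Lambda$. Let $S$
be the set of places of $F$ dividing $p\infty$, and let $r$ be the number of
places in $S$ that split completely in $F_\infty$. Fix an auxiliary finite set
of places $T$ disjoint from $S$ and an isomorphism $\iota:\CC\simeq\CC_p$.

In this setting \cite[Conjecture 3.1]{bks} asks for a $\Lambda$-basis
$\mathcal L$ of the determinant of the canonical complex $C_{F_\infty,S,T}$
such that
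\begin{equation}\label{interpolation}
\lambda_\psi(\mathcal L)=\iota\bigl(L^{(r)}_{F,S,T}(\psi^{-1},0)\bigr)
\end{equation}
for every character $\psi$ of finite order of $\Gal(F_\infty/F)$ whose
$S$-truncated $L$-function vanishes to order exactly $r$ at $s=0$. Here
$\lambda_\psi$ is the $\psi$-component of the map induced by the Dirichlet
regulator.

\begin{lemma}\label{algebraic}
Assume this conjecture for every $\iota$. If $\psi$ is non-trivial on the
decomposition group of each $p$-adic place of $F$, then $A(\psi)$ is algebraic.
\end{lemma}

\begin{proof}
The places in $S$ at which $\psi$ is locally trivial are exactly the
archimedean ones. These are also exactly the places in $S$ that split completely
in $F_\infty$. So (\ref{interpolation}) applies to $\psi^{-1}$.

The left-hand side is then the image under $\iota$ of the Stark regulator for
$L_{F,S,T}(\psi,s)$, multiplied by a non-zero element of $\overline\QQ_p$. The
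Euler factors at $T$ take non-zero algebraic values at $s=0$. Hence
$\iota(A(\psi))\in\overline\QQ_p$ for every $\iota$. A transcendental complex
number is mapped outside $\overline\QQ_p$ by a suitable $\iota$, so $A(\psi)$ is
algebraic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{imc}]
Take a relation (\ref{relation}) with $\Pi=\{p\}$ and multiply it by $\omega$.
As $\omega$ is even, each $\kappa_j\omega$ is again of the kind (b) or (c).

Each character $\psi_i\cdot\omega|_{G_{F_i}}$ factors through a
$\ZZ_p$-extension of $F_i$. The decomposition group of a $p$-adic place of $F_i$
has open image in the Galois group of the cyclotomic $\ZZ_p$-extension of $\QQ$.
So, once the order of $\omega$ is large enough, each of these finitely many
characters is non-trivial on every $p$-adic decomposition group.

By Lemma \ref{algebraic}, their Stark ratios are algebraic. Hence
$A(\chi\omega)^N$ is algebraic, and so is $A(\chi\omega)$.
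\end{proof}

\end{document}
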